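\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{xmainthm}{Main Theorem}
\newtheorem*{xthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{xdefn}{Definition}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the Denjoy-Wolff theorem\\ for bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a compact holomorphic self-map, without fixed points, of a
finite-rank bounded symmetric domain $D$, and suppose that some orbit of $f$
accumulates only on the extended Shilov boundary. We give a short proof that
all subsequential limits of the iterates of $f$ map $D$ into the closure of one
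holomorphic boundary component. This is a theorem of Chu, who assumed in
addition that the orbit lies in an invariant horoball of unit hororadius. Our
proof replaces horoballs by one linear functional and the Schwarz-Pick lemma in
the disc. We also prove in full the two cases which need no assumption on
orbits, those of Hilbert balls and the bidisc.
\end{abstract}

{\footnotesize {\it Keywords:} Denjoy-Wolff theorem. Bounded symmetric domain.
Supporting functional. Tripotent. Bidisc.}

\section{Introduction}

By the theorem of Denjoy and Wolff \cite{d,w}, if a holomorphic self-map $f$ of
the unit disc $\DD$ has no fixed point, then its iterates $f^n$ converge to a
point of the unit circle $\TT$. The same holds on Euclidean balls \cite{h63}
and, for compact maps, on Hilbert balls, that is, open unit balls of complex
Hilbert spaces \cite{cm}. Here $f$ is called {\it compact} if its image is
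relatively compact in the ambient Banach space. On the bidisc the iterates need
not converge, but Herv\'e \cite{h54} proved that one of their two coordinates
converges to a point of $\TT$. Refinements of this result can be found in
\cite{jt}.

On more general domains, invariant horoballs have been used to locate the limits
of the iterates by Abate and Raissy \cite{ar} for convex domains, and by Chu and
Rigby \cite{cr} for symmetric ones. Chu \cite{chu} then extended Herv\'e's
conclusion to all bounded symmetric domains $D$ of finite rank, under a
condition on the set $\omega(a)$ of limit points of one orbit $(f^n(a))$. The
condition involves the {\it extended Shilov boundary} $\Sigma^*(D)$, whose
definition is recalled in Section \ref{jordan}. The purpose of this paper is to
give a short proof of Chu's theorem, in the following slightly stronger form.

\begin{xmainthm}
Suppose that the open unit ball $D$ of a complex Banach space is a symmetric
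domain of finite rank, and that $f:D\to D$ is a compact holomorphic map without
fixed points. Assume one of the following:
\begin{enumerate}
\item[\rm (a)] $\omega(a)\subset\Sigma^*(D)$ for some $a\in D$;
\item[\rm (b)] $D$ is a Hilbert ball;
\item[\rm (c)] $D$ is the bidisc.
\end{enumerate}
Then $D$ has a holomorphic boundary component $\Gamma$ such that
$\ell(D)\subset\overline\Gamma$ for every locally uniform subsequential limit
$\ell$ of $(f^n)$.
\end{xmainthm}

In \cite{chu}, the orbit in (a) is also required to lie in an $f$-invariant
horoball of unit hororadius. The proof there rests on explicit formulae for
horofunctions and horoballs, obtained from Bergman operators, spectral
decompositions and joint Peirce decompositions. None of these is needed here.

Our starting point is that (a) forces $\|f^{n+1}(a)-f^n(a)\|\to0$. This has two
consequences. First, all points of $\omega(a)$ have the same Peirce $0$-space
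$W$, so that each limit $\ell$ is constant modulo $W$. Second, there are a point
$\xi\in\omega(a)$ and a supporting functional $\varphi$ at $\xi$ with
$$\re\varphi(f^m(t\xi))\geq t\qquad(0<t<1,\ m\geq1).$$
As $\varphi$ vanishes on $W$, each $\varphi\circ\ell$ is constant, and the
inequality shows that the constant is $1$. So all the images $\ell(D)$ lie in one
face of $\overline D$.

Several ingredients have earlier sources. The strategy of placing each $\ell(D)$
in a boundary component, and then evaluating $\ell$ at well chosen points, comes
from \cite{ar,cr,chu}, and supporting functionals are applied to limits of
iterates in \cite{ar}. The inequality above combines Wolff's device of letting
interior fixed points tend to the boundary \cite{w1} with Karlsson's use of the
record times of an orbit \cite{kar}. Record times have been applied to polydiscs
by Bracci and \"Okten \cite[Section 5]{bo}. We do not decide whether (a) can be
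omitted for all $D$.

Sections \ref{jordan} and \ref{boundary} contain the facts we need on tripotents
and boundary components, and $\varphi$ is constructed in Section
\ref{functional}. Cases (a) and (b) are proved in Section \ref{main}. Case (c) is
proved in the Appendix. Unlike the treatment of this case in \cite{chu}, ours
quotes no result from \cite{h54}.

Throughout, $D$ is the open unit ball of a complex Banach space $V$. Locally
uniform convergence means uniform convergence on $rD$ for each $r<1$, and a
subsequential limit of $(f^n)$ in this sense is called a {\it limit function}. We
write $\rho(z,w)=\tanh^{-1}|(z-w)/(1-\overline wz)|$ for the Poincar\'e distance
on $\DD$, and $\kappa$ for the Kobayashi distance on $D$. Recall that $\kappa$
induces the norm topology, has convex balls, satisfies
$\kappa(0,x)=\tanh^{-1}\|x\|$, and is not increased by holomorphic maps (see
\cite{krs}). On $\DD^2$ it is the larger of the Poincar\'e distances in the two
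coordinates.

\section{Jordan structures}\label{jordan}

Let $D$ be symmetric. By Kaup's theorem \cite{k}, $V$ is a JB*-triple. In
particular it carries a triple product $\{x,y,z\}$, which is symmetric and
bilinear in $(x,z)$ and conjugate linear in $y$. An element $e$ with
$\{e,e,e\}=e$ is a {\it tripotent}, and its {\it Peirce spaces} are
$$V_k(e)=\{x\in V:\{e,e,x\}=\tfrac k2x\}\qquad(k=0,1,2).$$
We use only the following basic facts (see \cite[Theorem 1.2.44]{book} and
\cite[Proposition 3.2.31]{book2} for the last two).
\begin{enumerate}
\item[(J1)] A nonzero tripotent has norm $1$.
\item[(J2)] $V_0(e)$ and $V_2(e)$ are closed under the triple product, and
$\{u,v,x\}=\{v,u,x\}=0$ for $u\in V_2(e)$, $v\in V_0(e)$, $x\in V$.
\item[(J3)] $V=V_0(e)\oplus V_1(e)\oplus V_2(e)$, and the associated projection
$P_0(e)$ onto $V_0(e)$ is contractive.
\end{enumerate}

\begin{xdefn}[\cite{chu}]
A nonzero tripotent $e$ is {\it maximal} if $V_0(e)=\{0\}$ and {\it structural}
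if $V_1(e)=\{0\}$. The tripotents of these two kinds together form the
{\it extended Shilov boundary} $\Sigma^*(D)$.
\end{xdefn}

\begin{example}\label{ex}
For a unit vector $e$ in a Hilbert space we have
$\{e,e,x\}=\frac12(x+\langle x,e\rangle e)$, so $e$ is a maximal tripotent. For
the bidisc, the triple product is $x\overline yz$ in each coordinate, so every
point of $\TT^2$ is a maximal tripotent.
\end{example}

\begin{lemma}\label{near}
Let $e$ and $c$ be tripotents with $\|c-e\|<1$.
\begin{enumerate}
\item[\rm (i)] If $c-e\in V_0(e)$, then $c=e$.
\item[\rm (ii)] If $e,c\in\Sigma^*(D)$, then $V_0(e)=V_0(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $c=u+v$ with $u\in V_2(e)$ and $v\in V_0(e)$. By (J2),
$u+v=\{u,u,u\}+\{v,v,v\}$, and hence $v$ is a tripotent. Since
$\|v\|=\|P_0(e)(c-e)\|<1$, we have $v=0$. Taking $u=e$ gives (i).

If $e$ is structural, then $c$ has such a decomposition, so $c\in V_2(e)$. By
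(J2), $\{c,c,w\}=\{w,c,c\}=0$ for all $w\in V_0(e)$, that is,
$V_0(e)\subset V_0(c)$. This inclusion is trivial if $e$ is maximal. Exchanging
$e$ and $c$ gives (ii).
\end{proof}

\section{Boundary structures}\label{boundary}

Let $D$ be symmetric and of finite rank. A {\it holomorphic component} of
$\overline D$ is a minimal nonempty subset which contains every holomorphic disc
$\gamma(\DD)\subset\overline D$ that it meets. The components lying in
$\partial D$ are the {\it holomorphic boundary components}. The rank enters our
proof only through their standard description (see \cite{loos,ks} for (B1), and
\cite{er} or \cite[Remark 3.4.14]{book2} for (B2)).
\begin{enumerate}
\item[(B1)] The holomorphic boundary components partition $\partial D$. They are
the sets $\Gamma_e=e+(V_0(e)\cap D)$, where $e$ is a nonzero tripotent.
\item[(B2)] $\overline\Gamma_e$ is a face of $\overline D$: if it contains
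$sx+(1-s)y$, where $x,y\in\overline D$ and $0<s<1$, then it contains $x$ and $y$.
\end{enumerate}
Every point of $D$ lies on a linear disc through $0$. Hence, for a holomorphic
map $\ell:D\to\overline D$ and a nonzero tripotent $e$,
\begin{equation}\label{comp}
e\in\ell(D)\quad\Longrightarrow\quad\ell(D)\subset e+(V_0(e)\cap D).
\end{equation}

\begin{lemma}\label{face}
Let $K\subset\overline D$ be nonempty and separable. If some $\varphi\in V^*$ of
norm $1$ is identically $1$ on $K$, then $K\subset\overline\Gamma$ for some
holomorphic boundary component $\Gamma$.
\end{lemma}

\begin{proof}
Let $(p_j)_{j\geq1}$ be dense in $K$ and put $p=\sum_j2^{-j}p_j\in\overline D$.
As $\varphi(p)=1$, the point $p$ lies in $\partial D$, hence in a boundary
component $\Gamma$. For each $j$ we have $p=2^{-j}p_j+(1-2^{-j})q_j$ with
$q_j\in\overline D$, so $p_j\in\overline\Gamma$ by (B2).
\end{proof}

\section{Supporting functionals}\label{functional}

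The next lemma takes the place of invariant horoballs. It holds in any complex
Banach space.

\begin{lemma}\label{key}
Let $f:D\to D$ be a compact holomorphic map with an orbit $a_n=f^n(a)$ such that
$\|a_n\|\to1$ and $\|a_{n+1}-a_n\|\to0$. Then there are $\xi\in\omega(a)$ and
$\varphi\in V^*$ such that $\|\varphi\|=\varphi(\xi)=1$ and
\begin{equation}\label{wolff}
\re\varphi(f^m(t\xi))\geq t\qquad(0<t<1,\ m\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Since $1>\|a_n\|\to1$, there are record times $n_1<n_2<\cdots$, at which
$$r_k:=\|a_{n_k}\|=\max_{j\leq n_k}\|a_j\|>0.$$
As $f$ is compact, we may assume that $(a_{n_k})$ converges to a point $\xi$.
Choose $\varphi_k\in V^*$ of norm $1$ with $\varphi_k(a_{n_k})=r_k$, and let
$\varphi$ be a weak* cluster point of $(\varphi_k)$. Since $\varphi_k(\xi)\to1$,
we have $\|\varphi\|=\varphi(\xi)=1$.

Fix $m$ and $t$, and let $k$ be so large that $n_k\geq m$ and $r_k>t$. The vectors
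$\xi_k=a_{n_k-m}/r_k$ lie in $\overline D$ by the choice of $n_k$, and they tend
to $\xi$ because $\|a_{n+1}-a_n\|\to0$. The holomorphic map
$$g_k:\DD\to\DD,\qquad g_k(z)=\varphi_k(f^m(z\xi_k)),$$
fixes $r_k$. By the Schwarz-Pick lemma, $g_k(t)$ belongs to the set
$\{z:\rho(z,r_k)\leq\rho(t,r_k)\}$. This is a Euclidean disc, symmetric about the
real axis, whose leftmost point is $t$. Thus
$\re\varphi_k(f^m(t\xi_k))\geq t$. Since $f^m(t\xi_k)\to f^m(t\xi)$ in norm, we
obtain $\liminf_k\re\varphi_k(f^m(t\xi))\geq t$, and (\ref{wolff}) follows.
\end{proof}

\section{The Denjoy-Wolff theorem}\label{main}

We first recall a version of Montel's theorem (cf.\ \cite[Lemma 1]{cm}).

\begin{lemma}\label{montel}
If $f:D\to D$ is compact and holomorphic, then each subsequence $(f^{n_k})$ has a
further subsequence which converges locally uniformly.
\end{lemma}

\begin{proof}
For $r<1$, the set $f(rD)$ is $\kappa$-bounded, so its closure $C_r$ is a compact
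subset of $D$. The iterates take values in the compact set $\overline{f(D)}$, and
they are equicontinuous on $C_r$ by the Cauchy estimates. By the Arzel\`a-Ascoli
theorem and a diagonal argument, a subsequence of $(f^{n_k-1})$ converges
uniformly on each $C_r$. The corresponding subsequence of $(f^{n_k})$ converges
uniformly on each $rD$.
\end{proof}

We can now prove case (a) of the Main Theorem.

\begin{theorem}\label{dw}
Let $D$ be symmetric and of finite rank, and let $f:D\to D$ be a compact
holomorphic map with $\omega(a)\subset\Sigma^*(D)$ for some $a\in D$. Then the
images of all limit functions lie in the closure of one holomorphic boundary
component.
\end{theorem}

\begin{proof}
Put $a_n=f^n(a)$. The orbit is relatively compact, so there are points
$e_n\in\omega(a)$ with $\|a_n-e_n\|\to0$. In particular, $\|a_n\|\to1$.

\medskip\noindent{\it Step 1: $\|a_{n+1}-a_n\|\to0$.}
Let $\ell=\lim_kf^{n_k}$ be a limit function. The points
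$$e=\ell(a)=\lim_ka_{n_k},\qquad c=\ell(f(a))=\lim_ka_{n_k+1}$$
belong to $\omega(a)$, so they are nonzero tripotents. By (\ref{comp}),
$c-e\in V_0(e)\cap D$, and Lemma \ref{near}(i) gives $c=e$. In view of Lemma
\ref{montel}, every subsequence of $(a_{n+1}-a_n)$ therefore has a further
subsequence tending to $0$, as required.

\medskip\noindent{\it Step 2: $V_0(e)$ is the same space $W$ for all
$e\in\omega(a)$.}
By Step 1, $\|e_{n+1}-e_n\|\to0$. So, by Lemma \ref{near}(ii), $V_0(e_n)$ is a
fixed space $W$ for all large $n$. Each $e\in\omega(a)$ satisfies $\|e-e_n\|<1$
for infinitely many $n$, and the same lemma gives $V_0(e)=W$.

\medskip\noindent{\it Step 3: conclusion.}
Take $\xi$ and $\varphi$ from Lemma \ref{key}. For $w\in W\cap D$ we have
$\xi\pm w\in\Gamma_\xi\subset\overline D$, so $|1\pm\varphi(w)|\leq1$. Hence
$\varphi$ vanishes on $W$. If $\ell$ is any limit function, then
$\ell(D)\subset\ell(a)+W$ by (\ref{comp}) and Step 2, so $\varphi\circ\ell$ is a
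constant, of modulus at most $1$. By (\ref{wolff}), its real part is at least $t$
for every $t<1$. Thus $\varphi\circ\ell\equiv1$. Now apply Lemma \ref{face} to
$K=\bigcup_\ell\ell(D)$, which is separable because it lies in the compact set
$\overline{f(D)}$.
\end{proof}

For cases (b) and (c) we need to know that orbits tend to the boundary. This is a
result of Kapeluszny, Kuczumow and Reich \cite{kkr}. We include a proof, the main
part of which follows the idea of Ca\l ka \cite{ca}.

\begin{lemma}\label{escape}
If $f:D\to D$ is a compact holomorphic map without fixed points, then
$\omega(a)\subset\partial D$ for all $a\in D$.
\end{lemma}

\begin{proof}
Suppose that $f^{n_k}(a)\to b\in D$, where we may assume
$m_k=n_{k+1}-n_k\to\infty$. Put $b_n=f^n(b)$. Then
$$\kappa(b_{m_k},b)\leq\kappa(b,f^{n_k}(a))+\kappa(f^{n_{k+1}}(a),b)\to0.$$
For fixed $n$, the distance $\kappa(b_j,b_{j+n})$ is nonincreasing in $j$ and
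tends to its initial value $\kappa(b,b_n)$ along $j=m_k$. So it does not depend
on $j$.

The set $U=\{n\geq0:\kappa(b,b_n)<1\}$ is infinite. As $f$ is compact,
$\{b_n:n\in U,\ n\geq1\}$ is relatively compact in $D$. Hence there is $N$ such
that the open $\kappa$-balls of radius $1$ about $b_1,\dots,b_N$ cover this set.
For $n\in U$ with $n>N$, we thus have $\kappa(b,b_{n-j})=\kappa(b_j,b_n)<1$ for
some $j\in\{1,\dots,N\}$. So consecutive elements of $U$ differ by at most $N$,
and $\kappa(b,b_n)\leq R:=1+N\kappa(b,b_1)$ for all $n$.

The set $\{x\in D:\limsup_n\kappa(x,b_n)\leq R\}$ is therefore nonempty. It is
convex and $f$-invariant, and it is closed in $V$, being $\kappa$-closed and
$\kappa$-bounded. By Schauder's theorem it contains a fixed point of $f$, a
contradiction.
\end{proof}

\begin{corollary}
The Main Theorem holds in case {\rm (b)}.
\end{corollary}

\begin{proof}
By Lemma \ref{escape} and Example \ref{ex},
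$\omega(0)\subset\partial D=\Sigma^*(D)$, so Theorem \ref{dw} applies.
\end{proof}

\section{Appendix}

It remains to treat the bidisc. We use two elementary formulae. First, for
$\tau\in\TT$ and $z\in\DD$,
\begin{equation}\label{buse}
\beta_\tau(z):=\lim_{w\to\tau}\bigl(\rho(0,w)-\rho(z,w)\bigr)
=\frac12\log\frac{1-|z|^2}{|\tau-z|^2}
=\frac12\log\re\frac{\tau+z}{\tau-z}.
\end{equation}
Second, the Poincar\'e distance $s$ between points $v,w$ of the right half-plane
satisfies $|v-w|^2=4\re v\,\re w\,\sinh^2s$. So every holomorphic function $g$ on
$\DD^2$ with $\re g\geq0$ satisfies the Schwarz-Pick inequality
\begin{equation}\label{sp}
|g(p)-g(q)|^2\leq4\re g(p)\,\re g(q)\,\sinh^2\kappa(p,q)\qquad(p,q\in\DD^2).
\end{equation}
(If $\re g$ has a zero, then $g$ is constant and this is trivial.)

In the proof below, Step 1 is Karlsson's argument \cite{kar}. Step 2 is a variant
of Julia's lemma, and its conclusion is the invariance of horodiscs which
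underlies Herv\'e's classification of coordinate functions \cite{h54}. Step 3
uses a solution of Abel's equation, as in iteration theory on a half-plane
\cite{pom}.

\begin{xthm}[Herv\'e]
If $f:\DD^2\to\DD^2$ is holomorphic and has no fixed point, then the images of
all limit functions lie in the closure of one holomorphic boundary component.
\end{xthm}

\begin{proof}
Write $a_n=f^n(0)=(x_n,y_n)$ and $d_n=\kappa(0,a_n)$, so that
$\kappa(a_n,a_{n+m})\leq d_m$. If $\omega(0)\subset\TT^2$, then Theorem \ref{dw}
applies, by Example \ref{ex}. Otherwise, by Lemma \ref{escape} and after
exchanging the coordinates if necessary, there is a subsequence with
\begin{equation}\label{sub}
\sup_k|x_{n_k}|<1,\qquad y_{n_k}\to\tau\in\TT.
\end{equation}
It suffices to show that one of the sequences $(x_n)$, $(y_n)$ converges to a
point $\eta\in\TT$. Indeed, by the maximum principle, the corresponding
coordinate of every limit function is then identically $\eta$, and we can take
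the component $\{\eta\}\times\DD$ or $\DD\times\{\eta\}$.

\medskip\noindent{\it Step 1: the case $\inf_{m\geq1}d_m/m>0$.}
Choose $\delta>0$ with $d_n-\delta n\to\infty$. At each of the infinitely many
record times $n$ of this sequence, $d_{n-m}\leq d_n-\delta m$ for $0\leq m\leq n$.
Along a subsequence of these times, one fixed coordinate $z_n$ of $a_n$ satisfies
$\rho(0,z_n)=d_n$ and converges to some $\eta\in\TT$. For such $n\geq m$,
$$\rho(0,z_n)-\rho(z_m,z_n)\geq d_n-d_{n-m}\geq\delta m.$$
Hence $\beta_\eta(z_m)\geq\delta m$ for all $m$, and $z_m\to\eta$ by
(\ref{buse}). This settles the case, and we assume from now on that
$\inf_{m\geq1}d_m/m=0$.

\medskip\noindent{\it Step 2: the function $u(x,y)=(\tau+y)/(\tau-y)$ satisfies
$\re(u\circ f)\geq\re u$.}
Fix $p=(x,y)\in\DD^2$ and write $f(p)=(x',y')$. Let $n=n_k+j$, with $j\geq0$ fixed
and $k\to\infty$. The points $a_n$ and $a_{n+1}$ stay at bounded
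$\kappa$-distance from $a_{n_k}$. So, by (\ref{sub}), $\rho(x,x_n)$ stays bounded
while $y_n$ and $y_{n+1}$ tend to $\tau$. For large $k$ it follows that
$$\rho(y',y_{n+1})\leq\kappa(p,a_n)=\rho(y,y_n),$$
and then (\ref{buse}) gives
$$\beta_\tau(y)-\beta_\tau(y')\leq\rho(0,y_n)-\rho(0,y_{n+1})+o(1).$$
Sum over $j=0,\dots,m-1$. The differences on the right add up to
$\rho(0,y_{n_k})-\rho(0,y_{n_k+m})\leq d_m$. Letting $k\to\infty$, we get
$\beta_\tau(y)-\beta_\tau(y')\leq d_m/m$ for every $m\geq1$. Thus
$\beta_\tau(y')\geq\beta_\tau(y)$, which is the assertion.

\medskip\noindent{\it Step 3: $y_n\to\tau$.}
Suppose not. Then $u_n=u(a_n)$ has a bounded subsequence. Since $\re u>0$,
Montel's theorem gives a subsequence of $(u\circ f^n)$ converging to a
holomorphic function $\sigma:\DD^2\to\mathbb C$. By Step 2, the whole sequence
$\re(u\circ f^n)$ increases to $\re\sigma$. Therefore
$\re(\sigma\circ f)=\re\sigma$, so that $\sigma\circ f=\sigma+i\theta$ for a real
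constant $\theta$. Also,
$$\varepsilon_n:=\re(\sigma(0)-u_n)\to0.$$
Applying (\ref{sp}) to $g=\sigma-u\circ f^n$ at the points $0$ and $a_1$, we find
$$|u_{n+1}-u_n-i\theta|^2\leq4\varepsilon_n\varepsilon_{n+1}\sinh^2d_1\to0.$$
Hence $u_n/n\to i\theta$. As $(u_n)$ has a bounded subsequence, $\theta=0$, and so
$\sigma(a_n)=\sigma(0)$ for all $n$. Now apply (\ref{sp}) to $g=\sigma-u$ at the
points $0$ and $a_n$. Since $u(0)=1$, this gives
$$|u_n-1|^2\leq4\varepsilon_0\varepsilon_n\sinh^2d_n.$$
But for $n=n_k$ with $k$ large, (\ref{sub}) shows that $d_n=\rho(0,y_n)>0$, which
is the distance from $1$ to $u_n$ in the half-plane. For these $n$,
$$|u_n-1|^2=4\re u_n\,\sinh^2d_n\geq4\sinh^2d_n$$
by Step 2. So $\varepsilon_0\varepsilon_{n_k}\geq1$ for all large $k$, which
contradicts $\varepsilon_n\to0$.
\end{proof}

This proves case (c) and completes the proof of the Main Theorem.

\end{document}
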